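\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\artanh}{artanh}

\title[A short proof of the percolative entropy formula]{A short proof of the percolative entropy formula for Gibbs measures over locally tree-like graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi$ be a finite-range interaction on the $d$-regular tree $T_d$, possibly with hard constraints, and let $\mu_n$ be the Gibbs measures that it induces on finite graphs $G_n$ converging locally to $T_d$. Suppose that $\mu_n$ converges in the local weak$^*$ sense to a Gibbs measure $\mu$ on the tree. Austin and Podder proved that the entropy per vertex of $\mu_n$ is asymptotically at most the percolative entropy of $\mu$, and converges to it under strong spatial mixing. We give a short proof of their theorem in its full generality. The entropy per vertex is trapped, in the limit, between two functions of a finite marginal of $\mu$. Strong spatial mixing is used once, on the tree, to show that these two bounds are close. No mixing property of the finite models has to be established.
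\end{abstract}

\maketitle

\section{Introduction}

A spin system on a large finite graph is specified by local rules, but its Shannon entropy is a global quantity. If the graph looks like a regular tree around most of its vertices, one may ask whether the entropy per vertex can be read from a measure on that tree. Austin and Podder~\cite{AP} gave an answer in terms of percolative entropy. The purpose of this paper is to give a simpler proof of their theorem.

We keep their setting, which is the thermodynamic formalism of~\cite[Chapter 1]{ruelle}. Fix an integer $d\geq 1$ and a finite set $A$ of spins. We write $T_d$ for both the $d$-regular tree and its vertex set, $\phi$ for its root, and $T_d(r)$ for the closed ball of radius $r$ about $\phi$. A subscript that is a set of vertices denotes the restriction of a configuration or the marginal of a measure.

A \emph{finite-range interaction} is a function $\Phi:\bigcup_{F\in\F}A^F\to[-\infty,\infty)$, where $\F$ is a family of subsets of $T_d$ of bounded diameter. The value $-\infty$ encodes a hard constraint. Let $\Omega$ consist of those $x\in A^{T_d}$ with $\Phi(x_F)>-\infty$ for every $F\in\F$, and let $\Omega_W$ be its projection to $A^W$. For a finite set $B\subseteq T_d$ and a boundary condition $\eta\in\Omega_{B^c}$, define a probability measure on $A^B$ by
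\begin{equation}\label{kernel}
\mu_{\Phi,B,\eta}(\xi)\propto\exp\Big\{\sum_{F\in\F,\ F\cap B\neq\emptyset}\Phi\big((\xi\vee\eta)_F\big)\Big\},
\end{equation}
where $\xi\vee\eta$ is the concatenation of $\xi$ and $\eta$. A probability measure $\mu$ on $A^{T_d}$ is a \emph{Gibbs measure} for $\Phi$ if $\mu(\Omega)=1$ and
\begin{equation}\label{DLR}
\mu_B=\int\mu_{\Phi,B,\eta}\ \mu_{B^c}(d\eta)\qquad\text{for every finite }B\subseteq T_d.
\end{equation}

Now let $G_n$ be finite $d$-regular graphs, with vertex sets $V_n$, that converge locally to $T_d$. A translation-invariant $\Phi$ gives rise to a Gibbs measure $\mu_n$ on each $A^{V_n}$. Section~\ref{sec:setting} recalls this construction and the local weak$^*$ convergence $\mu_n\xrightarrow{lw^*}\mu$. The entropies $H(\mu_n)$ are to be compared with the \emph{percolative entropy}
\begin{equation}\label{perc}
H_{perc}(\mu):=\int_0^1\int H_\mu\big(\sigma_\phi\mid\sigma_{S\setminus\{\phi\}}\big)\,\theta_p(dS)\,dp,
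\end{equation}
where $\sigma$ has law $\mu$ and $\theta_p$ is Bernoulli site percolation on $T_d$ with parameter $p$.

\begin{theorem}[Austin and Podder]\label{main}
Let $\Phi$ be a translation-invariant finite-range interaction, let $G_n$ converge locally to $T_d$, and let $\mu_n$ be the Gibbs measure on $G_n$ derived from $\Phi$. If $\mu_n\xrightarrow{lw^*}\mu$, where $\mu$ is a Gibbs measure for $\Phi$, then
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\frac{H(\mu_n)}{|V_n|}\leq H_{perc}(\mu).
\end{equation}
If $\Phi$ also exhibits strong spatial mixing, then
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{H(\mu_n)}{|V_n|}=H_{perc}(\mu).
\end{equation}
\end{theorem}

The mixing condition of~\cite{AP} asks that the root forget distant boundary conditions, uniformly over external fields. An external field, or \emph{self-interaction}, is a family $\Psi$ of functions $\Psi_u:A\to\mathbb{R}$ indexed by $u\in T_d$. Adding it to $\Phi$ replaces~\eqref{kernel} with
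\[
\mu_{\Phi+\Psi,B,\eta}(\xi)\propto\mu_{\Phi,B,\eta}(\xi)\exp\Big\{\sum_{u\in B}\Psi_u(\xi_u)\Big\}.
\]

\begin{defn}\label{ssm}
Let
\[
\epsilon_r:=\sup\big|\mu_{\Phi+\Psi,T_d(r),\eta}(\sigma_\phi=a)-\mu_{\Phi+\Psi,T_d(r),\tau}(\sigma_\phi=a)\big|,
\]
where the supremum runs over all self-interactions $\Psi$, all $a\in A$ and all $\eta,\tau\in\Omega_{T_d(r)^c}$. Then $\Phi$ exhibits \emph{strong spatial mixing} if $\epsilon_r\to0$ as $r\to\infty$.
\end{defn}

Most of the work in the original proof of~\eqref{limit} goes into moving this condition to the finite graphs~\cite[Lemmas 3.1 and 3.2]{AP}. Admissible boundary conditions are lifted from $G_n$ to the tree, external fields are introduced on $G_n$, and the resulting conditional measures are matched with those on $T_d$. This yields a mixing estimate for $\mu_n$ that is uniform over conditioning sets, which is then fed back into the proof of~\eqref{limsup}.

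We avoid these steps by letting $n\to\infty$ before mixing is used. The Markov property of $\mu_n$ turns the proof of~\eqref{limsup} into a two-sided bound. The gap between its two sides is a conditional mutual information among finitely many spins of $\mu$, and the inequality $\log x\leq x-1$ bounds it by $|A|\epsilon_r$. Hard constraints need no separate treatment, because we only condition on events of positive probability.

The ingredients are known, and our contribution is the shorter route through them. Entropy was computed along a random order by Kieffer~\cite{kieffer}, and random orders were applied to convergent graph sequences in~\cite{BCKL} and~\cite{AP}. The device of imitating a conditioning by a strong field is from~\cite{AP}. Marcus and Pavlov~\cite[Section 3]{MP} bound the entropy of a Markov random field on $\mathbb{Z}^d$ from both sides by hiding or revealing a boundary, and close the gap using strong spatial mixing and H\"older continuity. Our Lemma~\ref{gap} is a version of their estimate with a shorter proof and a linear bound. Abbe, Cornacchia, Gu and Polyanskiy~\cite[proof of Theorem 1]{ACGP} use the same two-sided bound, with randomly revealed spins, for the stochastic block model.

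There are also two closely related results for sofic groups. Alpeev~\cite{alpeev} proves the formula for finite-valued interactions that satisfy Dobrushin's condition, or are attractive with a unique Gibbs measure. His lower bound is the limit as $r\to\infty$ of the one in~\eqref{sandwich} below, and he identifies it through tail $\sigma$-algebras and uniqueness for infinite conditioned systems. Brice\~no~\cite{briceno} allows hard constraints, under an additional topological mixing assumption on $\Omega$. Neither those tools nor that assumption is needed here.

\section{Cayley graphs and local weak$^*$ convergence}\label{sec:setting}

Let $B(v,r)$ be the closed ball of radius $r$ about $v$ in $G_n$. We say that a statement holds \emph{for most $v$} if the proportion of $v\in V_n$ for which it holds tends to $1$ as $n\to\infty$.

\begin{defn}
The graphs $G_n$ \emph{converge locally} to $T_d$ if, for each $r$, we have $B(v,r)\cong T_d(r)$ for most $v$.
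\end{defn}

As in~\cite{AP}, we identify $T_d$ with the Cayley graph of a group $\Gamma$, and $\phi$ with the identity. The group is either free on $d/2$ generators or the free product of $d$ groups of order two. We join $g$ to $sg$ for each generator $s$, so translations act on the right; the choice of side plays no role in the proof. Each $G_n$ is the Schreier graph of a homomorphism $\gamma_n:\Gamma\to\mathrm{Sym}(V_n)$. For $v\in V_n$, the map $\pi_v(g):=\gamma_n(g)(v)$ satisfies
\begin{equation}\label{onto}
\pi_v\big(T_d(r)\big)=B(v,r)\qquad\text{for all }r\geq0.
\end{equation}
By counting, $\pi_v$ is injective on $T_d(r)$ whenever $B(v,r)\cong T_d(r)$. The \emph{pull-back name} of $x\in A^{V_n}$ at $v$ is $\Pi_v x:=x\circ\pi_v\in A^{T_d}$. Let $\nu_{n,v}$ be the image of $\mu_n$ under $\Pi_v$.

\begin{defn}\label{lw}
We write $\mu_n\xrightarrow{lw^*}\mu$ if, for each $r$ and each $\delta>0$, the marginals of $\nu_{n,v}$ and $\mu$ on $T_d(r)$ are within $\delta$ in total variation for most $v$.
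\end{defn}

Suppose that $\Phi$ is translation-invariant, and let $\F_0$ contain one member of each translation class in $\F$. This family is finite because $\Phi$ has finite range.

\begin{defn}
The \emph{Gibbs measure on $G_n$ derived from $\Phi$} is
\begin{equation}\label{derived}
\mu_n(x)\propto\exp\Big\{\sum_{u\in V_n}\sum_{F\in\F_0}\Phi\big((\Pi_u x)_F\big)\Big\},\qquad x\in A^{V_n}.
\end{equation}
It is assumed that the exponent is finite for some $x$.
\end{defn}

Fix an even integer $l$ such that every member of $\F_0$ lies in $T_d(l/2)$. Then each term of~\eqref{kernel} or~\eqref{derived} involves a set of vertices of diameter at most $l$. From now on, given a radius $r$, we write
\[
B:=T_d(r),\qquad D:=T_d(r+l)\setminus B,\qquad D(v,r):=B(v,r+l)\setminus B(v,r).
\]
We use two standard consequences of finite range.

\begin{itemize}
\item[(M)] Under $\mu_n$, the conditional law of $\sigma_{B(v,r)}$ given $\sigma_{B(v,r)^c}$ depends only on $\sigma_{D(v,r)}$.
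\item[(G)] If $\mu(\sigma_D=z)>0$, then $z$ extends to some $\eta\in\Omega_{B^c}$, and the law of $\sigma_B$ under $\mu$ given $\sigma_D=z$ is $\mu_{\Phi,B,\eta}$.
\end{itemize}

Property (M) holds because the terms of~\eqref{derived} that do not involve $B(v,r)$ cancel on conditioning. In (G), the extension exists because $\mu(\Omega)=1$. The exponent in~\eqref{kernel} is a function $W(\xi,z)$ of $\xi$ and $z=\eta_D$ alone. Applying~\eqref{DLR} to $B\cup D$ shows that $\mu(\sigma_B=\xi,\sigma_D=z)$ is $e^{W(\xi,z)}$ times a function of $z$, which gives (G).

\section{Proof of the main result}\label{sec:proof}

Give the vertices of $T_d$ independent labels, uniform on $[0,1]$, and let $P$ be the set of vertices whose label is smaller than that of $\phi$. If $\phi$ has label $p$, then $P$ is a percolation with parameter $p$ on $T_d\setminus\{\phi\}$. Hence
\[
H_{perc}(\mu)=\E\,H_\mu(\sigma_\phi\mid\sigma_P).
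\]
Here and below, entropies are computed with the labels fixed, and $\E$ averages over the labels. For a probability measure $\nu$ on $A^{T_d}$, put
\[
h_r^+(\nu):=\E\,H_\nu(\sigma_\phi\mid\sigma_{P\cap B}),\qquad
h_r^-(\nu):=\E\,H_\nu(\sigma_\phi\mid\sigma_{P\cap B},\sigma_D).
\]
Since $P\cap B$ takes finitely many values, both are continuous functions of the marginal $\nu_{B\cup D}$, with values in $[0,\log|A|]$.

\begin{proof}[Proof of Theorem~\ref{main}, first part]
We show that, for every $r$,
\begin{equation}\label{sandwich}
h_r^-(\mu)\leq\liminf_{n\to\infty}\frac{H(\mu_n)}{|V_n|}\leq\limsup_{n\to\infty}\frac{H(\mu_n)}{|V_n|}\leq h_r^+(\mu).
\end{equation}
This implies~\eqref{limsup}, because $h_r^+(\mu)$ decreases to $H_{perc}(\mu)$ as $r\to\infty$, by the martingale and bounded convergence theorems.

Give the vertices of $G_n$ independent uniform labels too, and let $P_v$ be the set of vertices whose label is smaller than that of $v$. The chain rule, applied in the order of the labels, gives
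\begin{equation}\label{chain}
H(\mu_n)=\sum_{v\in V_n}\E\,H_{\mu_n}(\sigma_v\mid\sigma_{P_v}).
\end{equation}
Let $S=P_v\cap B(v,r)$, so that $S\subseteq P_v\subseteq S\cup B(v,r)^c$. By (M), and because conditioning cannot increase entropy,
\[
H_{\mu_n}(\sigma_v\mid\sigma_S,\sigma_{D(v,r)})
=H_{\mu_n}(\sigma_v\mid\sigma_S,\sigma_{B(v,r)^c})
\leq H_{\mu_n}(\sigma_v\mid\sigma_{P_v})
\leq H_{\mu_n}(\sigma_v\mid\sigma_S).
\]
For most $v$ the map $\pi_v$ is injective on $B\cup D$. By~\eqref{onto} it then identifies $\phi$, $B$ and $D$ with $v$, $B(v,r)$ and $D(v,r)$, so averaging over the labels gives
\[
h_r^-(\nu_{n,v})\leq\E\,H_{\mu_n}(\sigma_v\mid\sigma_{P_v})\leq h_r^+(\nu_{n,v}).
\]
For any $\delta>0$, continuity and Definition~\ref{lw} show that $|h_r^\pm(\nu_{n,v})-h_r^\pm(\mu)|\leq\delta$ for most $v$. Thus most terms of~\eqref{chain} lie in $[h_r^-(\mu)-\delta,\,h_r^+(\mu)+\delta]$. All of them lie in $[0,\log|A|]$, so~\eqref{sandwich} follows.
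\end{proof}

It remains to compare the two ends of~\eqref{sandwich}. The finite graphs play no further part.

\begin{lemma}\label{gap}
For every $r$ and every $S\subseteq B\setminus\{\phi\}$,
\[
H_\mu(\sigma_\phi\mid\sigma_S)-H_\mu(\sigma_\phi\mid\sigma_S,\sigma_D)\leq|A|\,\epsilon_r.
\]
\end{lemma}

\begin{proof}
We abbreviate the events $\{\sigma_\phi=a\}$, $\{\sigma_S=y\}$ and $\{\sigma_D=z\}$ to $a$, $y$ and $z$. Suppose that $\mu(y,z)>0$, and let $\eta$ extend $z$ as in (G). Let $\Psi^c$ be the self-interaction with $\Psi^c_u(b)=-c$ if $u\in S$ and $b\neq y_u$, and $\Psi^c_u(b)=0$ otherwise. As $c\to\infty$, the weight $\exp\{\sum_{u\in B}\Psi^c_u(\xi_u)\}$ tends to the indicator of $\{\xi_S=y\}$. This event has probability $\mu(y\mid z)>0$ under $\mu_{\Phi,B,\eta}$, so
\[
\mu(a\mid y,z)=\lim_{c\to\infty}\mu_{\Phi+\Psi^c,B,\eta}(\sigma_\phi=a).
\]
Since $\Psi^c$ does not depend on $z$, the definition of $\epsilon_r$ gives
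\begin{equation}\label{pinned}
\mu(a\mid y,z)-\mu(a\mid y,z')\leq\epsilon_r\qquad\text{whenever }\mu(y,z),\ \mu(y,z')>0.
\end{equation}
Averaging over $z'$ with weights $\mu(z'\mid y)$, we obtain $\mu(a\mid y,z)-\mu(a\mid y)\leq\epsilon_r$. The difference of entropies in the lemma is the first sum below, and $\log x\leq x-1$ gives
\[
\sum_{a,y,z}\mu(a,y,z)\log\frac{\mu(a\mid y,z)}{\mu(a\mid y)}
\leq\sum_{a,y}\mu(a,y)\,\frac{\epsilon_r}{\mu(a\mid y)}
=\epsilon_r\sum_{a,y}\mu(y)\leq|A|\,\epsilon_r,
\]
where each sum runs over outcomes of positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, second part]
Apply Lemma~\ref{gap} with $S=P\cap B$ and average over the labels. Together with~\eqref{sandwich}, this gives
\[
\liminf_{n\to\infty}\frac{H(\mu_n)}{|V_n|}\geq h_r^-(\mu)\geq h_r^+(\mu)-|A|\epsilon_r\geq H_{perc}(\mu)-|A|\epsilon_r.
\]
Letting $r\to\infty$ and using~\eqref{limsup} proves~\eqref{limit}.
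\end{proof}

The last display and~\eqref{limsup} also bound the error made by truncating~\eqref{perc} to a ball:
\begin{equation}\label{rate}
0\leq h_r^+(\mu)-H_{perc}(\mu)\leq|A|\,\epsilon_r.
\end{equation}

\begin{remark}
That $\mu$ is a Gibbs measure for $\Phi$ is a standing assumption in~\cite{AP}. We have used it only through (G), and (G) is automatic provided that~\eqref{derived} counts each interaction once. This is always so for the free group. For the other group, one should divide the term for $F$ by the order of the stabilizer of $F$, which does not affect the proof above.

To see this, note that $\Phi((\Pi_vx)_{Fg})=\Phi((\Pi_{\pi_v(g)}x)_F)$ for $F\in\F_0$ and $g\in\Gamma$. Hence $\nu_{n,v}(\Omega)=1$. If $\pi_v$ is injective on $B\cup D$, then $(g,F)\mapsto(\pi_v(g),F)$ is a bijection from the pairs with $Fg\cap B\neq\emptyset$ to the terms of~\eqref{derived} that involve $B(v,r)$. Those terms therefore add up to the exponent in~\eqref{kernel}, evaluated at $\Pi_vx$. So $\nu_{n,v}$ satisfies (G) for most $v$, and this passes to the limit $\mu$ because $\mu_{\Phi,B,\eta}$ depends only on $\eta_D$.
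\end{remark}

\section{Examples}\label{sec:egs}

Apart from the two convergence assumptions, the proof uses only~\eqref{onto}, the Markov property (M), and the inequality~\eqref{pinned} for some sequence $\epsilon_r\to0$. In particular, it does not use the group. In an arbitrary $d$-regular graph, any covering map $\pi_v$ from $T_d$ to the component of $v$ with $\pi_v(\phi)=v$ satisfies~\eqref{onto}, and can be used in Definition~\ref{lw}. The nearest-neighbour models below are defined on every graph and satisfy (M). For them, we may therefore allow any $d$-regular graphs that converge locally to $T_d$. This includes the graphs of odd degree that are not $1$-factorizable, which were left aside in~\cite{AP}. We continue to assume that $\mu_n\xrightarrow{lw^*}\mu$ for a Gibbs measure $\mu$.

\subsection{Ising model}
Let $A=\{-1,1\}$, and give each edge $\{u,w\}$ the interaction $\beta\sigma_u\sigma_w$, where $\beta\geq0$. By the usual tree recursion, the mean of $\sigma_\phi$ under $\mu_{\Phi+\Psi,B,\eta}$ is $\tanh m_\phi$, where
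\[
m_u=\frac{\Psi_u(1)-\Psi_u(-1)}{2}+\sum_{w\text{ child of }u}\artanh(\tanh\beta\,\tanh m_w)\qquad(u\in B),
\]
and a child $w\notin B$ contributes $\beta\eta_w$ to the sum. Each summand is a $(\tanh\beta)$-Lipschitz function of $m_w$. Flipping one of the $d(d-1)^r$ boundary spins therefore moves $m_\phi$ by at most $2\beta(\tanh\beta)^r$, so
\[
\epsilon_r\leq\beta d\,\big((d-1)\tanh\beta\big)^r.
\]
Thus~\eqref{limit} holds when $(d-1)\tanh\beta<1$, and the error in~\eqref{rate} decays exponentially.

\subsection{Independent sets and colourings}
For these models, mixing is usually stated in the following form. There is a sequence $\delta_r\to0$ such that, for any co-finite $\Lambda\subseteq T_d\setminus\{\phi\}$, two boundary conditions in $\Omega_\Lambda$ that agree on $\Lambda\cap T_d(r)$ give probabilities within $\delta_r$ of each other to each spin at the root. Taking $\Lambda=S\cup B^c$ and using (G) gives~\eqref{pinned} with $\delta_r$ in place of $\epsilon_r$.

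Let $d\geq3$. Weitz~\cite[Proposition 2.5]{weitz} proved this form of mixing for the independent set model with activity $\lambda<(d-1)^{d-1}/(d-2)^d$. Ge and \v{S}tefankovi\v{c}~\cite{GS} proved it for proper $q$-colourings with $q\geq1+\lceil\alpha(d-1)\rceil$, where $\alpha\approx1.763$ solves $\alpha=e^{1/\alpha}$. Hence~\eqref{limit} holds in both of these regimes.

\end{document}
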